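\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multi-band Logvinenko--Sereda theorems]{Scale-free multi-band Logvinenko--Sereda theorems with polynomial dependence on the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider functions on a torus or on $\RR^d$ whose spectrum lies in $n$ rectangles of sidelengths $b$, placed arbitrarily, and estimate their $L^p$-norm by the norm on a $(\gamma,a)$-thick set. The prefactor obtained by Kovrijkine and by Egidi and Veseli\'c is doubly exponential in $n$ and superpolynomial in $1/\gamma$. We replace it by $(2n/\gamma)^{cn(1+a\cdot b)}$, where $c$ depends only on $d$. The power of $1/\gamma$ is optimal up to the value of $c$. For observation sets containing equidistributed balls we also remove $n$ from the base, which gives the optimal order in all parameters except the dimension. The proofs combine a sampling inequality with derivatives and a Wronskian version of Nazarov's proof of the Tur\'an lemma.
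\end{abstract}
\maketitle

\section{Motivation and history}

A function with small spectrum cannot be small on a set that is spread evenly through space. We ask how the constant in this uncertainty principle behaves when the spectrum has many pieces and nothing is known about their positions.

Throughout, $\Omega$ is either $\RR^d$ or a torus $\TT_L^d=[0,2\pi L_1]\times\dots\times[0,2\pi L_d]$. Functions on the torus are extended periodically. The \emph{spectrum} of $f$ is $\supp\widehat f$, normalized so that $e^{i\xi\cdot x}$ has spectrum $\{\xi\}$. Rectangles are compact and have sides parallel to the axes.

\begin{definition}
Let $a\in(0,\infty)^d$ and $\gamma\in(0,1]$. A measurable set $S\subset\RR^d$ is \emph{$(\gamma,a)$-thick} if $|S\cap W|\geq\gamma|W|$ for every rectangle $W$ with sidelengths $a_1,\dots,a_d$. We call $\Omega$ \emph{admissible} for $a$ if $\Omega=\RR^d$, or if $\Omega=\TT_L^d$ with $2\pi L_j\geq a_j$ for all $j$.
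\end{definition}

Logvinenko and Sereda \cite{LS} and Kacnel'son \cite{Ka} proved that the thick sets are exactly those from which functions with bounded spectrum can be observed. The following quantitative form is due to Kovrijkine for $\RR^d$ and to Egidi and Veseli\'c for tori.

\begin{theorem}[{\cite[Theorems 3 and 4]{Ko}, \cite[Theorems 2.1 and 2.2]{EV}}]\label{thm:old}
Let $S$ be $(\gamma,a)$-thick, $\Omega$ admissible, $p\in[1,\infty]$, and $f\in L^p(\Omega)$. The following holds with a numerical constant $C$.
\begin{itemize}
\item[(I)] If the spectrum of $f$ lies in one rectangle with sidelengths $b=(b_1,\dots,b_d)$, then
\[
\|f\|_{L^p(\Omega)}\leq (C^d/\gamma)^{C(a\cdot b+d)}\|f\|_{L^p(S\cap\Omega)}.
\]
\item[(II)] If it lies in a union of $n$ such rectangles, then
\[
\|f\|_{L^p(\Omega)}\leq (C^d/\gamma)^{(C^d/\gamma)^n a\cdot b+n-1+1/p}\|f\|_{L^p(S\cap\Omega)}.
\]
\end{itemize}
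\end{theorem}

Estimate (I) has the optimal form and has been carried over to many other spectral subspaces, see for instance \cite{ES}. Estimate (II) is much weaker. Kovrijkine says that he did not aim at the best constant there, and Egidi and Veseli\'c leave its optimality open. We know of no later improvement.

The Tur\'an--Nazarov inequality \cite{Na} gives the prefactor $(C/\gamma)^{n-1+1/p}$ for $n$ points on the line, and (I) gives $(C/\gamma)^{C(1+nab)}$ for $n$ adjacent intervals. These two extreme cases suggest the following.

\begin{question}\label{q}
Does (II) hold with the prefactor $(2/\gamma)^{cn(1+a\cdot b)}$, where $c=c(d)$?
\end{question}

The proof of (II) does not lead to such a bound. It approximates each band by an exponential times a Taylor polynomial of degree $m$. The error is about $(a\cdot b/m)^m$, and the Tur\'an--Nazarov inequality multiplies it by $(C^d/\gamma)^{nm}$. Hence $m$ has to be exponentially large in $n$.

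We answer Question \ref{q} affirmatively up to a factor $\log(2n)$ in the exponent. No such factor is needed if $\gamma$ is at most a fixed negative power of $n$, or if $S$ consists of equidistributed balls.

Section \ref{s:results} contains the statements and Section \ref{s:opt} the matching lower bound. In Section \ref{s:tools} we prove a splitting lemma for exponential polynomials, and in Section \ref{s:bounded} we treat spectra of bounded diameter. The two theorems are deduced in Sections \ref{s:proof1} and \ref{s:proof2}.

\section{Results on multi-band functions}\label{s:results}

We allow rectangles of different sizes. Let $J_1,\dots,J_n\subset\RR^d$ be rectangles, let $b^{(l)}$ be the vector of sidelengths of $J_l$, and set
\begin{equation}\label{eq:N}
N:=\sum_{l=1}^n\bigl(1+a\cdot b^{(l)}\bigr).
\end{equation}
In the setting of Theorem \ref{thm:old}\,(II) we have $N=n(1+a\cdot b)$.

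\begin{theorem}\label{thm:1}
There is $c=c(d)$ with the following property. Let $S$ be $(\gamma,a)$-thick, $\Omega$ admissible, and $p\in[1,\infty]$. Then every $f\in L^p(\Omega)$ with $\supp\widehat f\subset J_1\cup\dots\cup J_n$ satisfies
\[
\|f\|_{L^p(\Omega)}\leq\Bigl(\frac{2n}{\gamma}\Bigr)^{cN}\|f\|_{L^p(S\cap\Omega)}.
\]
\end{theorem}

\begin{theorem}\label{thm:2}
There is $c=c(d)$ with the following property. Let $\delta\in(0,1]$, and let $S$ be a measurable set whose intersection with every rectangle of sidelengths $a$ contains a rectangle of sidelengths $\delta a$. Then, for $\Omega$, $p$ and $f$ as in Theorem \ref{thm:1},
\[
\|f\|_{L^p(\Omega)}\leq\Bigl(\frac{2}{\delta}\Bigr)^{cN}\|f\|_{L^p(S\cap\Omega)}.
\]
\end{theorem}

Neither prefactor depends on $p$, on the size of the torus, or on the positions of the $J_l$. No separation of the $J_l$ is assumed.

Theorem \ref{thm:2} covers the equidistributed sets considered in \cite{EV}. If $S$ contains a ball of radius $r$ inside each cell of a cubic lattice of mesh $G$, we may take $a=(2G,\dots,2G)$ and $\delta=r/(2\sqrt d\,G)$. The prefactor is then $(G/r)^{c(d)N}$.

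\section{Optimality and discussion of the results}\label{s:opt}

The exponent in both theorems has the right order for all $n\geq2$ and all sidelengths. The example is a variant of those given for one rectangle in \cite{Ko,EV}.

\begin{example}\label{ex}
Let $n\geq2$ and put $\mu_{l,j}=1+\lfloor a_jb_j^{(l)}/(2\pi)\rfloor\geq(1+a_jb_j^{(l)})/(4\pi)$. There is a coordinate $j$ with $\sum_l\mu_{l,j}\geq N/(4\pi d)$. This sum is at least $2$, so
\[
\mu:=\sum_l\mu_{l,j}-1\geq \frac{N}{8\pi d}.
\]
On an admissible torus with $2\pi L_j\in a_j\NN$ consider
\[
f(x)=\bigl(e^{2\pi ix_j/a_j}-1\bigr)^{\mu},\qquad
S=\{x:\operatorname{dist}(x_j,a_j\ZZ)\leq\gamma a_j/2\}.
\]
The spectrum of $f$ consists of $\mu+1$ points with spacing $2\pi/a_j$ on the $j$-th axis. A translate of $J_l$ covers $\mu_{l,j}$ consecutive ones, so suitable translates of $J_1,\dots,J_n$ cover all of them. The set $S$ is $(\gamma,a)$-thick and satisfies the hypothesis of Theorem \ref{thm:2} with $\delta=\gamma/2$.

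On $S$ we have $|f|\leq(\pi\gamma)^\mu$. The mean of $\log|f|$ is zero, so Jensen's inequality gives $\|f\|_{L^p(\Omega)}\geq|\Omega|^{1/p}$. For $\gamma\leq1/\pi$ it follows that
\[
\|f\|_{L^p(\Omega)}\geq\Bigl(\frac1{\pi\gamma}\Bigr)^{N/(8\pi d)}\|f\|_{L^p(S\cap\Omega)}.
\]
\end{example}

\begin{remark}[What remains open]
For small $\delta$, Theorem \ref{thm:2} is therefore optimal up to the value of $c$. So is Theorem \ref{thm:1} in each range $\gamma\leq\min\{1/10,n^{-\varepsilon}\}$ with $\varepsilon>0$ fixed.

For general measurable sets, $\gamma$ fixed and small, and $n\to\infty$, our bounds place the logarithm of the best prefactor between constant multiples of $N$ and $N\log n$. We have not closed this gap, so Question \ref{q} remains open in that regime. The loss arises because Lemma \ref{lem:split} splits the spectrum only at gaps that exceed $N$ by a power of $n/\gamma$.
\end{remark}

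\begin{remark}
For $n=1$, Theorem \ref{thm:1} has the form of Theorem \ref{thm:old}\,(I), although we do not track the dependence on $d$. If $a\cdot b\leq(\gamma/C^d)^n$, then Theorem \ref{thm:old}\,(II) is essentially the Tur\'an--Nazarov inequality and remains the better bound.

Our proofs use only the coordinate projections of $J_1\cup\dots\cup J_n$. Both theorems thus hold for spectra in the product of these projections, which may consist of $n^d$ rectangles.
\end{remark}

\section{Analytic tools related to the Tur\'an--Nazarov inequality}\label{s:tools}

From now on $C$ denotes constants that depend only on $d$ and may change from line to line. Constants with a subscript keep their value. We use three published results.

\begin{itemize}
\item[(A)] \cite[Lemma 1.2]{Na}. If $P\neq0$ is a complex polynomial and $t>0$, then $|\{x\in\RR:|P'(x)|>t|P(x)|\}|\leq C\deg P/t$.
\item[(B)] \cite[\S3.9, Lemma $\alpha$]{Tit}. Let $g$ be analytic and $|g|<e^H|g(z_0)|$ on $|z-z_0|\leq r$, where $H>1$. Let $P$ be the monic polynomial formed from the zeros of $g$ in $|z-z_0|\leq r/2$. Then $|g'/g-P'/P|\leq CH/r$ on $|z-z_0|\leq r/4$.
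\item[(C)] \cite{BG}. If $V\subset\RR^d$ is a cube, $E\subset V$ has positive measure, and $T$ is a polynomial of degree at most $s$, then $\sup_V|T|\leq(4d|V|/|E|)^s\sup_E|T|$. The complex case follows from the real one, applied to $\operatorname{Re}(e^{i\theta}T)$.
\end{itemize}

An \emph{exponential polynomial} is a finite sum $\sum_\nu q_\nu(x)e^{i\lambda_\nu x}$ with distinct real frequencies $\lambda_\nu$ and non-zero polynomials $q_\nu$. Its \emph{order} is $\sum_\nu(1+\deg q_\nu)$. The next lemma is essentially known, compare \cite{Na,Fr}, and the growth estimate in its proof goes back to Tijdeman \cite{Tij}.

\begin{lemma}\label{lem:logder}
There is a numerical constant $C_0\geq1$ such that every exponential polynomial $g\neq0$ of order at most $\omega\in\NN$ with frequencies in $[-\Lambda,\Lambda]$ satisfies
\[
\bigl|\{x\in[0,1]:|g'(x)|>y(\omega+\Lambda)|g(x)|\}\bigr|\leq C_0/y\qquad\text{for all }y>0.
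\]
\end{lemma}

\begin{proof}
There are numbers $\mu_1,\dots,\mu_\omega$ of modulus at most $\Lambda$ such that the functions $g_0=g$, $g_k=g_{k-1}'-\mu_kg_{k-1}$ satisfy $g_\omega=0$. Iterating
\[
g_{k-1}(z)=e^{\mu_kz}g_{k-1}(0)+\int_0^ze^{\mu_k(z-t)}g_k(t)\,dt
\]
gives $|g(z)|\leq e^{\Lambda|z|}\sum_{k<\omega}|g_k(0)|\,|z|^k/k!$. Let $z_0$ maximize $|g|$ on the closed unit disc. By Cauchy's estimates,
\[
|g_k(0)|\leq\sum_{l=0}^k\binom kl\Lambda^{k-l}\,l!\,|g(z_0)|\leq k!\,e^\Lambda|g(z_0)|.
\]
Hence $|g|<e^{10(\omega+\Lambda)}|g(z_0)|$ on $|z|\leq9$. Now apply (B) with $r=8$. We obtain $|g'/g-P'/P|\leq C(\omega+\Lambda)$ on $[0,1]$, and $\deg P\leq C(\omega+\Lambda)$ by Jensen's formula. For $y\geq2C$ the claim follows from (A). For smaller $y$ it is trivial once $C_0\geq2C$.
\end{proof}

The following lemma says that the part of an exponential polynomial on one side of a large spectral gap is dominated pointwise by the whole, outside a small set. The degrees of the coefficients affect the required size of the gap, but they do not enter the constant.

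As in Nazarov's proof \cite{Na} (see also \cite{Fr}), we eliminate either the lowest or the highest frequency at each step. We use the classical Wronskian factorization of differential operators \cite{Po}, so that one first-order operator eliminates a whole term $q_\nu e^{i\lambda_\nu x}$. For the use of Wronskians in counting zeros of such sums, see \cite{VP}.

\begin{lemma}\label{lem:split}
Let $\lambda_1<\dots<\lambda_n$ and $F_\nu(x)=q_\nu(x)e^{i\lambda_\nu x}$, where the $q_\nu$ are polynomials of degree less than $s\in\NN$. Let $y\geq1$ and $1\leq r<n$, and assume that $\lambda_{r+1}-\lambda_r\geq4yn^2s$. Then
\[
\Bigl|\sum_{\nu\leq r}F_\nu(x)\Bigr|\leq(12y)^{n-1}\Bigl|\sum_{\nu\leq n}F_\nu(x)\Bigr|
\]
for all $x\in[0,1]$ outside a set of measure at most $2C_0n^2/y$.
\end{lemma}

\begin{proof}
Terms with $q_\nu=0$ may be discarded, and the claim is trivial if one side of the gap becomes empty. So we assume that all $q_\nu\neq0$. Write $F=\sum_{\nu\leq n}F_\nu$, $F^-=\sum_{\nu\leq r}F_\nu$ and $\omega=n^2s$.

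The $F_\nu$ are linearly independent analytic functions. For $A\subset\{1,\dots,n\}$ their Wronskian therefore has the form
\[
W\bigl((F_\nu)_{\nu\in A}\bigr)=w_A(x)\exp\Bigl(ix\sum_{\nu\in A}\lambda_\nu\Bigr),
\]
with a non-zero polynomial $w_A$ of degree less than $ns$. We set $w_\emptyset=1$.

For $1\leq k\leq l\leq n$ take $A=\{1,\dots,n\}\setminus\{k,\dots,l\}$ and define
\[
w_{k,l}=w_A,\qquad L_{k,l}\,g=\frac{W((F_\nu)_{\nu\in A},g)}{W((F_\nu)_{\nu\in A})}.
\]
Then $L_{k,l}$ is the unique monic differential operator of order $\#A$ with meromorphic coefficients that annihilates all $F_\nu$ with $\nu\in A$. In particular, $L_{1,n}$ is the identity. For $k\leq\nu\leq l$ we have $L_{k,l}F_\nu=\pm e^{i\lambda_\nu x}w_{A\cup\{\nu\}}/w_A$. Consequently
\begin{equation}\label{eq:Phi}
L_{k,l}F=e^{i\lambda_kx}\,\Phi_{k,l}/w_{k,l},
\end{equation}
where $\Phi_{k,l}\neq0$ is an exponential polynomial of order at most $\omega$ with frequencies in $[0,\lambda_l-\lambda_k]$.

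For $k<l$ let $u$ and $v$ be the logarithmic derivatives of $L_{k,l}F_k$ and $L_{k,l}F_l$, that is,
\[
u=i\lambda_k+\frac{w_{k+1,l}'}{w_{k+1,l}}-\frac{w_{k,l}'}{w_{k,l}},\qquad
v=i\lambda_l+\frac{w_{k,l-1}'}{w_{k,l-1}}-\frac{w_{k,l}'}{w_{k,l}}.
\]
By uniqueness, $L_{k+1,l}=(\partial-u)L_{k,l}$ and $L_{k,l-1}=(\partial-v)L_{k,l}$. Subtraction gives
\begin{equation}\label{eq:rec}
(v-u)L_{k,l}=L_{k+1,l}-L_{k,l-1}.
\end{equation}
Writing $\Delta=\lambda_l-\lambda_k$, we also obtain from \eqref{eq:Phi}
\begin{equation}\label{eq:quot}
\frac{L_{k+1,l}F}{L_{k,l}F}=\frac{\Phi_{k,l}'}{\Phi_{k,l}}-\frac{w_{k+1,l}'}{w_{k+1,l}},\qquad
\frac{L_{k,l-1}F}{L_{k,l}F}=\frac{\Phi_{k,l}'}{\Phi_{k,l}}-\frac{w_{k,l-1}'}{w_{k,l-1}}-i\Delta.
\end{equation}

We apply Lemma \ref{lem:logder} to the at most $2n^2$ functions $w_{k,l}$ and $\Phi_{k,l}$. Outside a subset of $[0,1]$ of measure at most $2C_0n^2/y$, none of them vanishes and
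\[
|w_{k,l}'/w_{k,l}|\leq y\omega,\qquad|\Phi_{k,l}'/\Phi_{k,l}|\leq y(\omega+\lambda_l-\lambda_k)\qquad\text{for all }k\leq l.
\]
At any such point we prove, by induction on $l-k$, that
\begin{equation}\label{eq:ind}
|L_{k,l}F^-|\leq(12y)^{l-k}|L_{k,l}F|.
\end{equation}
If $l\leq r$, then $L_{k,l}F^-=L_{k,l}F$. If $k>r$, then $L_{k,l}F^-=0$. These two cases include $k=l$.

Otherwise $k\leq r<l$, and so $\Delta\geq4y\omega$. Then $|v-u|\geq\Delta-2y\omega\geq\Delta/2$, and both quotients in \eqref{eq:quot} have modulus at most $2y\omega+y\Delta+\Delta\leq3y\Delta$. Identity \eqref{eq:rec} and the induction hypothesis yield
\[
|L_{k,l}F^-|\leq\frac2\Delta(12y)^{l-k-1}\bigl(|L_{k+1,l}F|+|L_{k,l-1}F|\bigr)\leq(12y)^{l-k}|L_{k,l}F|.
\]
This proves \eqref{eq:ind}. The lemma is the case $k=1$, $l=n$.
\end{proof}

\section{Spectra of bounded diameter}\label{s:bounded}

We begin with a normalization that stays in force for the rest of the paper. If $\Omega$ is a torus, divide its $j$-th side into $\lfloor2\pi L_j/a_j\rfloor$ equal parts, whose length lies in $[a_j,2a_j)$. If $\Omega=\RR^d$, use parts of length $a_j$. Rescale the coordinates so that the resulting cells become unit cubes. The letter $Q$ always runs over these cubes.

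After rescaling, the hypothesis of Theorem \ref{thm:1} gives $|S\cap Q|\geq2^{-d}\gamma$. That of Theorem \ref{thm:2} gives a cube of side $\delta/2$ in each $S\cap Q$. We replace the number $N$ from \eqref{eq:N} by the integer $\lceil2N\rceil$, which only affects $c$. Then $n\leq N$, and the function in both theorems belongs to the following class.

\begin{definition}
$\cB$ is the set of $f\in L^p(\Omega)$ with spectrum in some product $\Sigma_1\times\dots\times\Sigma_d$, where each $\Sigma_j$ is a union of at most $n$ compact intervals and $|\Sigma_j|\leq N$.
\end{definition}

We write $D_j=-i\partial_j$, $\|g\|_p=\|g\|_{L^p(\Omega)}$ and $\|g\|_*=\|(\sup_Q|g|)_Q\|_{\ell^p}$. Let $g$ have compact spectrum. If the $j$-th projection of the spectrum lies in $[\lambda-\beta,\lambda+\beta]$, then Bernstein's inequality states that
\begin{equation}\label{eq:bern}
\|(D_j-\lambda)g\|_p\leq\beta\|g\|_p.
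\end{equation}
This also holds on the torus, for every real $\lambda$, because $(D_j-\lambda)g$ is a series of translates of $g$ whose coefficients have $\ell^1$-norm $\beta$, see \cite[Chapter 11]{Bo}. Combining \eqref{eq:bern} with the elementary bound $\sup_Q|h|\leq\sum_{\alpha\in\{0,1\}^d}\int_Q|\partial^\alpha h|$ for $h=e^{-i\xi\cdot x}g$, we get
\begin{equation}\label{eq:star}
\|g\|_p\leq\|g\|_*\leq(1+\beta)^d\|g\|_p\qquad\text{if }\supp\widehat g\subset\xi+[-\beta,\beta]^d.
\end{equation}

Fix $\varphi\in C_c^\infty((-2/3,2/3))$ with $\sum_{t\in\ZZ}\varphi(\cdot-t)=1$. For $k\in\ZZ^d$ put $f_k=\prod_j\varphi(D_j-k_j)f$. The spectrum of $f_k$ lies in $\supp\widehat f\cap(k+[-2/3,2/3]^d)$, and Young's inequality gives $\|f_k\|_p\leq C_\varphi\|f\|_p$. For $f\in\cB$ let
\[
K_j=\{t\in\ZZ:\operatorname{dist}(t,\Sigma_j)\leq2/3\},\qquad K=K_1\times\dots\times K_d.
\]
Then
\begin{equation}\label{eq:dec}
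f=\sum_{k\in K}f_k,\qquad \#K_j\leq|\Sigma_j|+3n\leq4N.
\end{equation}

We first show that $f$ is controlled by its derivatives up to order $CN$ at one arbitrary point of each cube. For a single band, sampling inequalities of this kind follow from Bernstein's inequality and a Taylor or Wirtinger estimate, compare \cite{AGH}. For many bands we apply that argument to $P(D)f$, with a polynomial $P$ that is chosen depending on $f$ and makes one unit band dominant.

\begin{proposition}\label{prop:jets}
There is $C_1=C_1(d)\in\NN$ such that the following holds with $M=C_1N$. Let $\rho\geq1$ and $\Lambda=\rho N$, and let $f\in\cB$ have spectrum in $[-\Lambda,\Lambda]^d$. Then, for any choice of points $x_Q\in Q$,
\[
\|f\|_p\leq(2\rho)^{CN}\cJ,\qquad\text{where }
\cJ:=\Bigl\|\Bigl(\max_{|\alpha|\leq M}\Lambda^{-|\alpha|}|\partial^\alpha f(x_Q)|\Bigr)_Q\Bigr\|_{\ell^p}.
\]
\end{proposition}

\begin{proof}
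We may assume that $f\neq0$ and $\Sigma_j\subset[-\Lambda,\Lambda]$. Choose an integer $m=m(d)\geq3$ so large that
\begin{equation}\label{eq:m}
C_\varphi\,\frac{d^{m-2}}{(m-2)!}\,(10\cdot2^m)^d\leq\frac12,
\end{equation}
and set $C_1=5dm$. For $l\in K$ define
\[
P_l(\xi)=\prod_{j=1}^d\ \prod_{t\in K_j\setminus\{l_j\}}(\xi_j-t)^m,\qquad h_l=P_l(D)f_l.
\]
Let $k\in K$ be an index at which $X:=\max_l\|h_l\|_p$ is attained, and put $g=P_k(D)f$. Since $h_k=g_k$, we have $X\leq C_\varphi\|g\|_p$.

Consider the Banach space of $L^p$-functions with spectrum in $l+[-2/3,2/3]^d$. On this space $\|D_j-l_j\|\leq2/3$ by \eqref{eq:bern}. A Neumann series shows that for integers $t\neq l_j$ the operator $D_j-t$ is invertible there, with
\begin{equation}\label{eq:inv}
\|(D_j-t)^{-1}\|\leq\frac1{|t-l_j|-2/3}\leq\frac3{|t-l_j|}.
\end{equation}

Let $|\alpha|=m-2$. Comparing $P_k$ with $P_l$ we find
\[
(D-k)^\alpha g=\sum_{l\in K}\ \prod_{j:\,l_j=k_j}(D_j-k_j)^{\alpha_j}\prod_{j:\,l_j\neq k_j}(D_j-l_j)^m(D_j-k_j)^{\alpha_j-m}\,h_l.
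\]
Each factor in the first product has norm at most $1$. Since $2\leq m-\alpha_j\leq m$, each factor in the second has norm at most $2^m|k_j-l_j|^{-2}$. Applying \eqref{eq:star} to each summand, we obtain
\begin{equation}\label{eq:dom}
\|(D-k)^\alpha g\|_*\leq2^d\bigl(1+2^m\pi^2/3\bigr)^dX\leq(10\cdot2^m)^dX.
\end{equation}

Taylor's formula for $e^{-ik\cdot x}g$ at $x_Q$ gives
\[
\sup_Q|g|\leq e^dY_Q+\sum_{|\alpha|=m-2}\frac{\sup_Q|(D-k)^\alpha g|}{\alpha!},\qquad
Y_Q:=\max_{|\alpha|<m-2}|(D-k)^\alpha g(x_Q)|.
\]
We take $\ell^p$-norms and use \eqref{eq:dom}, \eqref{eq:m} and the identity $\sum_{|\alpha|=q}1/\alpha!=d^q/q!$. The result is $X\leq C_\varphi e^d\|(Y_Q)\|_{\ell^p}+X/2$.

Put $\kappa_j=\#K_j-1\leq4N$. For $|\alpha|<m-2$, the operator $(D-k)^\alpha P_k(D)$ is a product of at most $m+m\sum_j\kappa_j\leq M$ factors $D_j-t$ with $|t|\leq2\Lambda$. Expanding this product, we conclude that
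\begin{equation}\label{eq:X}
X\leq C(3\Lambda)^{m+m\sum_j\kappa_j}\cJ.
\end{equation}

It remains to recover $f_l$ from $h_l$. A product of $\kappa$ distinct non-zero integers has modulus at least $\kappa!/2^\kappa$. Hence \eqref{eq:inv} gives $\|f_l\|_p\leq X\prod_j(6^{\kappa_j}/\kappa_j!)^m$ for every $l\in K$. Together with \eqref{eq:dec} and \eqref{eq:X} this yields
\[
\|f\|_p\leq C(4N)^d(3\rho N)^m\prod_{j=1}^d\Bigl(\frac{(18\rho N)^{\kappa_j}}{\kappa_j!}\Bigr)^m\cJ.
\]
Since $N^{\kappa_j}/\kappa_j!\leq e^N$ and $\kappa_j\leq4N$, the prefactor is at most $(2\rho)^{CN}$.
\end{proof}

Next we pass from derivatives to measurable sets. For $\theta\in(0,1]$ define
\[
\sigma_Q(f,\theta)=\min\bigl\{t\geq0:|\{x\in Q:|f(x)|\leq t\}|\geq\theta\bigr\},\qquad
[f]_\theta=\|(\sigma_Q(f,\theta))_Q\|_{\ell^p}.
\]
By Chebyshev's inequality, a measurable set $E\subset\Omega$ satisfies
\begin{equation}\label{eq:cheb}
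[f]_\theta\leq\theta^{-1}\|f\|_{L^p(E)}\qquad\text{if }|E\cap Q|\geq2\theta\text{ for all }Q.
\end{equation}

\begin{proposition}\label{prop:bounded}
Let $f\in\cB$, $\rho\geq1$ and $\theta\in(0,1]$. If every coordinate projection of $\supp\widehat f$ has diameter at most $\rho N$, then
\[
\|f\|_p\leq(2\rho/\theta)^{CN}[f]_\theta.
\]
\end{proposition}

\begin{proof}
Let $f\neq0$. After multiplying by $e^{-i\xi\cdot x}$ for some $\xi\in\supp\widehat f$, which preserves periodicity, we may assume that the spectrum lies in $[-\Lambda,\Lambda]^d$ with $\Lambda=\rho N$. Let $M=C_1N$ and $s=2M$, and let $R\in\NN$ be a parameter.

Divide $Q$ into $R^d$ cubes of side $1/R$. In one of them, say $Q'$, the inequality $|f|\leq\sigma_Q(f,\theta)$ holds on a set of measure at least $\theta|Q'|$. Let $x_Q$ be the centre of $Q'$, and let $T$ be the Taylor polynomial of $f$ at $x_Q$ of degree $s-1$. On $Q'$ we have
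\[
|f-T|\leq r_Q:=R^{-s}\sum_{|\alpha|=s}\frac{\sup_Q|\partial^\alpha f|}{\alpha!}.
\]
By \eqref{eq:bern} and \eqref{eq:star},
\[
\|(r_Q)\|_{\ell^p}\leq(1+\Lambda)^d\frac{(d\Lambda)^s}{s!}R^{-s}\|f\|_p\leq(2\rho)^{CN}R^{-2M}\|f\|_p.
\]
The Remez inequality (C) gives $\sup_{Q'}|T|\leq(4d/\theta)^s(\sigma_Q(f,\theta)+r_Q)$.

By Bernstein's growth estimate on ellipses, a polynomial of degree at most $s$ in one variable is bounded on the complex unit disc by $3^s$ times its maximum on $[-1,1]$. We use this in each variable and then apply Cauchy's estimates. For $|\alpha|\leq M$ we obtain
\[
|\partial^\alpha f(x_Q)|=|\partial^\alpha T(x_Q)|\leq\alpha!\,(2R)^{|\alpha|}3^{ds}\sup_{Q'}|T|.
\]
Here $\alpha!\leq M^{|\alpha|}\leq(C_1\Lambda)^{|\alpha|}$. Proposition \ref{prop:jets} therefore gives
\[
\|f\|_p\leq(2\rho/\theta)^{C_2N}R^M\bigl([f]_\theta+R^{-2M}\|f\|_p\bigr),
\]
with $C_2=C_2(d)$ independent of $R$. Take $R=\lceil2(2\rho/\theta)^{C_2}\rceil$. Since $M\geq N$, the coefficient of $\|f\|_p$ on the right is at most $1/2$, and the claim follows.
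\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{s:proof1}

We reduce the diameter of the spectrum one coordinate at a time. As in \cite{Ko,EV}, each band is replaced locally by an exponential times a Taylor polynomial. Because the constant in Lemma \ref{lem:split} does not depend on the degree, the degree can be taken large enough to make the remainder negligible.

\begin{lemma}\label{lem:reduce}
Let $0\neq f\in\cB$, $j\in\{1,\dots,d\}$ and $\theta\in(0,1]$, and let $A\geq25$ be an integer. Then there is $0\neq g\in\cB$ with $\supp\widehat g\subset\supp\widehat f$ such that the $j$-th projection of $\supp\widehat g$ has diameter at most $CAn^5N/\theta$ and
\[
\frac{[g]_{\theta/2}}{\|g\|_p}\leq\Bigl(\frac{2n}\theta\Bigr)^{CN}\Bigl(\frac{[f]_\theta}{\|f\|_p}+e^{-AN}\Bigr).
\]
\end{lemma}

\begin{proof}
Fill all gaps of $\Sigma_j$ of length at most $2$. This produces intervals $I_1,\dots,I_{n'}$, $n'\leq n$, of length at most $3N$ and at mutual distance greater than $2$. Let $\lambda_1<\dots<\lambda_{n'}$ be their left endpoints. For $k\in K$, the integer $k_j$ is within distance $2/3$ of exactly one $I_\nu$. Grouping the terms of \eqref{eq:dec} accordingly, we write $f=\sum_\nu f^\nu$, where the $j$-th projection of the spectrum of $f^\nu$ lies in $I_\nu$.

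Set $s=AN$ and
\[
r_Q=\frac1{s!}\sum_\nu\sup_Q|(D_j-\lambda_\nu)^sf^\nu|.
\]
We apply \eqref{eq:bern} and \eqref{eq:star} to each $f_k$. Since $(3N)^s/s!\leq(3e/A)^s\leq e^{-s}$, we get
\begin{equation}\label{eq:rem}
\|(r_Q)\|_{\ell^p}\leq CN^de^{-AN}\|f\|_p.
\end{equation}

Let $y=8C_0n^2/\theta$ and $G=4yn^2s$. Cut $\{1,\dots,n'\}$ into blocks by separating $\nu$ from $\nu+1$ whenever $\lambda_{\nu+1}-\lambda_\nu\geq G$. For at least one block $B$, the function $g=\sum_{\nu\in B}f^\nu$ satisfies
\begin{equation}\label{eq:large}
\|g\|_p\geq\|f\|_p/n.
\end{equation}
The spectrum of $g$ is contained in that of $f$, and its $j$-th projection has diameter at most $nG+3N\leq CAn^5N/\theta$.

Consider a unit segment in $Q$ parallel to the $j$-th axis. On it, let $q_\nu$ be the Taylor polynomial of degree $s-1$ of $e^{-i\lambda_\nu x_j}f^\nu$ at the left endpoint, and let $F_\nu=q_\nu e^{i\lambda_\nu x_j}$. Then $\sum_\nu|f^\nu-F_\nu|\leq r_Q$ on the segment.

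The sum $\sum_{\nu\in B}F_\nu$ is a difference of two partial sums $\sum_{\nu\leq r}F_\nu$. Each of these is empty, or complete, or covered by Lemma \ref{lem:split}. Outside a subset of the segment of measure at most $4C_0n^2/y=\theta/2$, we thus have
\[
|g|\leq r_Q+2(12y)^n\Bigl|\sum_\nu F_\nu\Bigr|\leq3(12y)^n(|f|+r_Q).
\]
By Fubini's theorem, the inequality between the outer terms holds on $Q$ outside a set of measure at most $\theta/2$. Hence
\[
\sigma_Q(g,\theta/2)\leq3(12y)^n\bigl(\sigma_Q(f,\theta)+r_Q\bigr).
\]
Taking $\ell^p$-norms and using \eqref{eq:rem}, \eqref{eq:large} and $n\leq N$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $g^{(0)}=f\neq0$ and $\theta_j=2^{-d-1-j}\gamma$, and let $A\geq25$ be an integer. For $j=1,\dots,d$, apply Lemma \ref{lem:reduce} to $g^{(j-1)}$, the coordinate $j$ and $\theta=\theta_{j-1}$, and call the result $g^{(j)}$. The last function $g=g^{(d)}$ satisfies
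\[
\frac{[g]_{\theta_d}}{\|g\|_p}\leq\Bigl(\frac{2n}\gamma\Bigr)^{CN}\Bigl(\frac{[f]_{\theta_0}}{\|f\|_p}+e^{-AN}\Bigr).
\]
The spectra decrease at each step, so Proposition \ref{prop:bounded} applies to $g$ with $\rho=CAn^5/\gamma$. It bounds the left-hand side from below by $(2An/\gamma)^{-CN}$. Using \eqref{eq:cheb} with $E=S\cap\Omega$, we arrive at
\[
\|f\|_p\leq(2An/\gamma)^{C_3N}\bigl(\|f\|_{L^p(S\cap\Omega)}+e^{-AN}\|f\|_p\bigr),
\]
where $C_3=C_3(d)$ is independent of $A$.

Choose $A_0=A_0(d)\geq25$ such that $e^t\geq2(2t^2)^{C_3}$ for all $t\geq A_0$, and take $A=\lceil A_0n/\gamma\rceil$. Then $2An/\gamma\leq2A^2$, so the coefficient of $\|f\|_p$ on the right is at most $1/2$. After absorbing this term, the prefactor is at most $2(2A^2)^{C_3N}\leq(2n/\gamma)^{cN}$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{s:proof2}

When $S$ contains cubes, the spectrum can be split by a convolution in place of Lemma \ref{lem:split}. This gives pieces of diameter $\rho N$ with $\rho$ independent of $n$.

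Put $\eta=\delta/2$, so that each $S\cap Q$ contains a cube of side $\eta$. Let $S'$ be the union of the concentric cubes of side $\eta/2$. For $A\in\NN$ set $s=AN$ and $\Lambda=12s/\eta$.

We use a standard cut-off. Let $\chi$ be the convolution of the indicator function of $[-\Lambda,\Lambda]$ with $s$ copies of the uniform probability density on $[-\Lambda/s,\Lambda/s]$. Then $\supp\chi=[-2\Lambda,2\Lambda]$ and $\sum_{t\in\ZZ}\chi(\cdot-2\Lambda t)=1$. The operator $\chi(D)$ is convolution with
\[
\psi(x)=\frac{\sin\Lambda x}{\pi x}\Bigl(\frac{\sin(\Lambda x/s)}{\Lambda x/s}\Bigr)^s.
\]
The bounds $|\psi|\leq\Lambda/\pi$ and $|\psi(x)|\leq(\pi|x|)^{-1}(\eta/(12|x|))^s$ give
\begin{equation}\label{eq:psi}
\int_{|x|\geq\eta/4}|\psi|\leq3^{-s},\qquad\int_\RR|\psi|\leq3s.
\end{equation}

The function $f$ is the sum of the pieces $\prod_j\chi(D_j-2\Lambda\nu_j)f$, $\nu\in\ZZ^d$. Each interval of $\Sigma_j$ has length at most $N\leq\Lambda$, so it meets the supports of at most three of the translates of $\chi$. Thus at most $(3n)^d$ pieces are non-zero, and one of them, call it $g$, satisfies $\|g\|_p\geq(3n)^{-d}\|f\|_p$. We have $g\in\cB$, and the coordinate projections of its spectrum have diameter at most $4\Lambda=48AN/\eta$.

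If $x\in[-\eta/4,\eta/4]^d$, then $S'-x\subset S\cap\Omega$. We split the convolution integral defining $g$ at the boundary of this cube. Minkowski's inequality and \eqref{eq:psi} give
\[
\|g\|_{L^p(S')}\leq(3s)^d\bigl(\|f\|_{L^p(S\cap\Omega)}+d\,3^{-s}\|f\|_p\bigr).
\]
Now apply Proposition \ref{prop:bounded} to $g$ with $\rho=48A/\eta$ and $\theta=\frac12(\eta/2)^d$, followed by \eqref{eq:cheb} with $E=S'$. This yields
\[
\|f\|_p\leq(2A/\delta)^{C_4N}\bigl(\|f\|_{L^p(S\cap\Omega)}+3^{-AN}\|f\|_p\bigr),
\]
where $C_4=C_4(d)$ is independent of $A$. Choose $A_1=A_1(d)\geq1$ such that $3^t\geq2(2t^2)^{C_4}$ for all $t\geq A_1$, and take $A=\lceil A_1/\delta\rceil$. The last term can then be absorbed, and the prefactor is at most $2(2A^2)^{C_4N}\leq(2/\delta)^{cN}$. \qed

\begin{thebibliography}{99}
\bibitem{AGH} B.~Adcock, M.~Gataric and A.~C.~Hansen, \emph{Density theorems for nonuniform sampling of bandlimited functions using derivatives or bunched measurements}, arXiv:1411.0300.
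\bibitem{Bo} R.~P.~Boas, \emph{Entire Functions}, Academic Press, New York, 1954.
\bibitem{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR-Izv. 7 (1973), 345--356.
\bibitem{ES} M.~Egidi and A.~Seelmann, \emph{An abstract Logvinenko-Sereda type theorem for spectral subspaces}, arXiv:2010.11901.
\bibitem{EV} M.~Egidi and I.~Veseli\'c, \emph{Scale-free unique continuation estimates and Logvinenko-Sereda Theorems on the torus}, Ann. Henri Poincar\'e 21 (2020); arXiv:1609.07020.
\bibitem{Fr} O.~Friedland, \emph{A disk-growth Remez principle and a modular proof of the measurable Tur\'an-Nazarov inequality}, arXiv:2606.24823.
\bibitem{Ka} V.~\`E.~Kacnel'son, \emph{Equivalent norms in spaces of entire functions}, Mat. Sb. 92 (1973), 34--54.
\bibitem{Ko} O.~Kovrijkine, \emph{Some results related to the Logvinenko-Sereda theorem}, Proc. Amer. Math. Soc. 129 (2001), 3037--3047; arXiv:math/0012186.
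\bibitem{LS} V.~N.~Logvinenko and Ju.~F.~Sereda, \emph{Equivalent norms in spaces of entire functions of exponential type}, Teor. Funkcii Funkcional. Anal. i Prilo\v zen. 20 (1974), 102--111.
\bibitem{Na} F.~L.~Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994), 663--717.
\bibitem{Po} G.~P\'olya, \emph{On the mean-value theorem corresponding to a given linear homogeneous differential equation}, Trans. Amer. Math. Soc. 24 (1922), 312--324.
\bibitem{Tij} R.~Tijdeman, \emph{On the number of zeros of general exponential polynomials}, Indag. Math. 33 (1971), 1--7.
\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\bibitem{VP} M.~Voorhoeve and A.~J.~van der Poorten, \emph{Wronskian determinants and the zeros of certain functions}, Indag. Math. 37 (1975), 417--424.
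\end{thebibliography}
\end{document}
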